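\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb, enumerate}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\Der}{Der}

\newcommand \la{\lambda}
\newcommand \br{\mathbb{R}}
\newcommand \bq{\mathbb{Q}}
\newcommand \kk{\Bbbk}
\newcommand \n{\mathfrak{n}}
\newcommand \fa{\mathfrak{a}}
\newcommand \ft{\mathfrak{t}}
\newcommand \fx{\mathfrak{x}}
\newcommand \cM{\mathcal{M}}
\newcommand \cS{\mathcal{S}}
\newcommand \cX{\mathcal{X}}
\newcommand \cC{\mathcal{C}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
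\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Universality of Einstein solvmanifolds]{Einstein solvmanifolds attached to three-step nilradicals:\\ universality of the moduli space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which topological spaces occur as connected components of the moduli space of homogeneous Einstein manifolds of negative scalar curvature: they are precisely the compact connected polyhedra. We also prove that for every projective scheme $Z$ over $\bq$ there is an eigenvalue type whose Einstein nilradicals are parametrized by the real points of $Z$. This parametrization respects infinitesimal deformations of all orders, and a nilradical admits a lattice exactly when the corresponding point is rational. As a consequence, it is NP-hard to decide whether a given eigenvalue type occurs. Three-step nilradicals suffice for all these results.
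\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

A homogeneous Einstein manifold is compact if its scalar curvature is positive, and is flat if its scalar curvature is zero \cite{AK}. In the negative case, the Alekseevskii Conjecture, proved by C.~B\"ohm and R.~Lafuente \cite{BL}, shows that the manifold is a \emph{solvmanifold}, a simply connected solvable Lie group with a left-invariant metric. By the work of J.~Heber \cite{Heb} and J.~Lauret \cite{La1, La2}, its Lie algebra can be taken to be the extension of a nilpotent Lie algebra $\n$ by an abelian algebra of symmetric derivations. The dimension of that abelian algebra is called the \emph{rank}.

\begin{definition}
A nilpotent Lie algebra $\n$ is an \emph{Einstein nilradical} if it carries an inner product (a \emph{nilsoliton}) with $\ric = -\id + D$ for some derivation $D$, the \emph{Einstein derivation}. The eigenvalues of $D$ are proportional to positive integers $k_1 < \dots < k_l$. The list $\vartheta=(k_1, \dots, k_l; m_1, \dots, m_l)$ of these integers and their multiplicities is the \emph{eigenvalue type} of $\n$.
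\end{definition}

What is left of the classification problem is to describe the space $\cM^n$ of isometry classes of $n$-dimensional homogeneous manifolds with $\ric=-\id$. Heber showed that this moduli space is compact and that only finitely many eigenvalue types occur in each dimension. The rank-one solvmanifolds of type $\vartheta$, or equivalently the Einstein nilradicals of type $\vartheta$, form an open and closed subset $\cM(\vartheta) \subset \cM^n$, where $n = 1 + \sum m_i$. So the problem consists of two questions. For which $\vartheta$ is $\cM(\vartheta)$ nonempty? What do the components of $\cM^n$ look like?

The answers are known in several situations (see \cite{La3} for a survey).
\begin{itemize}
  \item Einstein nilradicals of dimension at most seven are classified \cite{Wil, FC}.
  \item The moduli space near the rank-one symmetric spaces is described in \cite{Heb}. Further continuous families are constructed in \cite{GK, Jab}.
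  \item For an Einstein derivation with simple spectrum, and more generally for algebras with a nice basis, there is a criterion in terms of convex geometry \cite{Pay, Ni2}.
  \item Y.~Nikolayevsky \cite{Ni1} classified the two-step Einstein nilradicals with a two-dimensional derived algebra. In the generic case, the answer is a stability condition for a configuration of points on the projective line.
\end{itemize}
As noted in \cite{Ni1}, a classification of all nilpotent Lie algebras is commonly regarded as impossible. This does not settle the matter for Einstein nilradicals. They correspond to closed orbits of reductive groups and, unlike arbitrary nilpotent Lie algebras, have a compact Hausdorff moduli space. It is conceivable that the Einstein condition imposes further restrictions on that space.

We prove that, topologically, it imposes none.

\begin{theorem}\label{t:poly}
A topological space is homeomorphic to a connected component of $\cM^n$, for some $n$, if and only if it is homeomorphic to a nonempty compact connected polyhedron. Moreover, every compact polyhedron is homeomorphic to an open and closed subset of some $\cM^n$ which consists of solvmanifolds with three-step nilradicals.
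\end{theorem}

The solvmanifolds which we construct for Theorem~\ref{t:poly} have higher rank. In rank one, we can prescribe the \emph{whole} space $\cM(\vartheta)$, together with its infinitesimal and arithmetic structure. Let $\kk$ be a local Artin $\br$-algebra with residue field $\br$, such as $\br[t]/(t^{k+1})$. A \emph{graded deformation} over $\kk$ of an Einstein nilradical $\n$ is a $\kk$-bilinear Lie bracket on $\n \otimes \kk$ which reduces to that of $\n$ and has $D$ as a derivation. Two deformations are identified if they differ by a $\kk$-linear map which commutes with $D$ and reduces to the identity.

\begin{theorem}\label{t:type}
Let $Z \subset \mathbb{P}^{r-1}$, $r \ge 2$, be the scheme defined by a finite set of quadratic forms with integer coefficients. There is a list $\vartheta=(k_1, \dots, k_l; m_1, \dots, m_l)$ with the following properties.
\begin{enumerate}[\rm (a)]
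  \item There is a homeomorphism $z \mapsto \n_z$ from $Z(\br)$ onto $\cM(\vartheta)$. All the $\n_z$ are three-step nilpotent.
  \item For every $\kk$ as above, the graded deformations of $\n_z$ over $\kk$ are in a natural bijection with the points of $Z(\kk)$ which reduce to $z$.
  \item The simply connected Lie group of $\n_z$ admits a lattice if and only if $z \in Z(\bq)$.
  \item The list $\vartheta$ is computable from the quadratic forms in polynomial time, and $\sum m_i$ is bounded by a polynomial in their bit size.
\end{enumerate}
\end{theorem}

After a Veronese embedding, every projective scheme over $\bq$ is defined by quadrics, so there is no restriction on $Z$. Concerning the first of the two questions above, we obtain the following.

\begin{corollary*}
It is NP-hard to decide whether a given list $\vartheta$ is the eigenvalue type of an Einstein nilradical, even if the multiplicities are written in unary.
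\end{corollary*}

Theorems~\ref{t:poly} and~\ref{t:type} are universality theorems in the sense of N.~Mn\"ev \cite{Mn}; see \cite{KM, Vak} for representation varieties and for moduli spaces in algebraic geometry. Like those results, they rest on von Staudt's constructions. Our way of encoding $Z$ by subspaces is close to M.~Reineke's realization of projective varieties as quiver Grassmannians \cite{Rei}. The relation between stability and inner products on representations of quivers is due to A.~King \cite{Kin}; we reprove the case we need by the convexity argument which is used in \cite{Ni1} for points on a line. A different construction of nilsolitons from quivers is given in \cite{MT}.

The difficulty specific to our problem is that the stability condition cannot be chosen freely. The Einstein equation dictates it, through the pre-Einstein derivation of \cite{Ni2}. We have to build Lie algebras for which this condition accepts every point of $Z$ and rejects every other bracket with the same grading.

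\bigskip

Section~\ref{s:facts} contains the facts on Einstein solvmanifolds and on arrangements of subspaces which we need. Theorems~\ref{t:poly} and~\ref{t:type} are proved in Section~\ref{s:pf}. In Section~\ref{s:cons} we prove the Corollary, give examples and compare the results with the two-step case.

\section{Preliminaries}
\label{s:facts}

\subsection{Einstein solvmanifolds}
\label{ss:es}

The Ricci operator of a nilpotent Lie bracket $\mu=[\cdot,\cdot]$ on a Euclidean space $V$ with an orthonormal basis $\{e_i\}$ is given by
\begin{equation}\label{eq:ric}
\langle \ric X, Y\rangle = \tfrac14 \sum\nolimits_{i,j} \langle X,[e_i,e_j]\rangle \langle Y,[e_i,e_j]\rangle
-\tfrac12 \sum\nolimits_i \langle [X,e_i],[Y,e_i]\rangle .
\end{equation}
It satisfies $\Tr(\ric \psi)=0$ for all $\psi \in \Der(\mu)$. Hence an Einstein derivation is \emph{pre-Einstein}:
\begin{equation}\label{eq:pre}
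\Tr (D\psi)=\Tr \psi \quad \text{for all } \psi \in \Der(\mu).
\end{equation}

By an \emph{Einstein pair} we mean a pair $(\mu,\fa)$, where $\mu$ is a nilpotent Lie bracket on $V$ with $\ric=-\id+D$, $D \in \Der(\mu)$, and $\fa$ is an abelian algebra of symmetric derivations containing $D$. We equip $\fa \ltimes (V,\mu)$ with the inner product for which $\fa \perp V$ and $\langle H,H'\rangle=\Tr(HH')$ on $\fa$. The following statement combines \cite{Heb, La1, La2, BL}.

\begin{theorem}\label{t:known}
The solvmanifold defined by an Einstein pair has $\ric=-\id$, and every connected homogeneous manifold with $\ric=-\id$ is isometric to one of these. For two Einstein pairs, the following are equivalent: the solvmanifolds are isometric; the solvable Lie algebras are isomorphic; the pairs are related by a linear isometry. In rank one, this is also equivalent to the nilradicals being isomorphic.
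\end{theorem}

From $\Tr(\ric D)=0$ we get $\Tr \ric^2=-\Tr \ric$. So $\frac14\sum_{i,j}\|[e_i,e_j]\|^2=-\Tr\ric \le \dim V$, and the Einstein pairs with given $\dim V$ and $\dim \fa$ form a compact real algebraic set. The space $\cM^n$ is the disjoint union, over $\dim V+\dim \fa=n$, of the quotients of these sets by $\mathrm{O}(V)$. The quotient topology agrees with the topology of pointed smooth convergence \cite{Heb}. The invariant polynomials embed each quotient in a Euclidean space as a compact semialgebraic set, and such a set can be triangulated \cite{BCR}. This gives the ``only if'' part of Theorem~\ref{t:poly}.

\subsection{Arrangements of subspaces}
\label{ss:arr}

In this section and in Section~\ref{ss:alg}, $\kk$ is a commutative local $\bq$-algebra, and a \emph{subspace} of a free $\kk$-module is a direct summand. Rings other than $\br$ are needed only for assertions (b) and (c) of Theorem~\ref{t:type}.

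\begin{definition}
An \emph{incidence system} $\cS$ consists of an integer $N \ge 3$, a finite set $I$, integers $0<d_i<N$ for $i \in I$, a reflexive relation $\preceq$ on $I$, and distinct indices $o_0, \dots, o_N \in I$ with $d_{o_k}=1$.

A \emph{realization} of $\cS$ is a family of subspaces $A_i \subset T=\kk^N$ of dimensions $d_i$ such that $A_i \subset A_j$ whenever $i \preceq j$. The lines $A_{o_k}$ form its \emph{frame}. The realization is \emph{regular} if any $N$ lines of the frame span $T$. It is \emph{normalized} if $A_{o_0}, \dots, A_{o_N}$ are spanned by $e_1+\dots+e_N, e_1, \dots, e_N$ respectively.
\end{definition}

No condition is imposed when $i \not\preceq j$. Every regular realization is mapped to a unique normalized one by an element of $\GL(T)$, and that element is unique up to a scalar.

\begin{lemma}\label{l:encode}
Let $Z$ be as in Theorem~\ref{t:type}, $W=\kk^r$ and $T=W \otimes W$. There is an incidence system, computable in polynomial time, whose normalized realizations are in a natural bijection with $Z(\kk)$. The realization $\{A_i(z)\}$ depends regularly on $z$, and $A_{i_0}(z)=W \otimes z$ for some index $i_0$. The system can be enlarged so that any given proper nonzero rational subspaces, finite in number, occur among the $A_i(z)$ for all $z$.
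\end{lemma}

\begin{proof}
Call an index \emph{constant} if the corresponding subspace is the same rational subspace in all normalized realizations. The indices $o_k$ are constant. The sum of two rational subspaces is the only subspace of its dimension which contains both, and similarly for the intersection. So we can add a constant index for the sum or the intersection of two constant subspaces, without changing the set of normalized realizations.

Every rational subspace is obtained in this way. Indeed, von Staudt's constructions in a coordinate projective plane perform each of the four arithmetic operations on the parameter $t$ of the lines $\Span(e_j+te_k)$ by a bounded number of sums and intersections (see \cite{KM, Mn}). The line spanned by $\sum_k t_ke_k$, with $t_j=1$, is the intersection over $k \ne j$ of the hyperplanes $\Span(e_j+t_ke_k)+\Span(e_l: l \ne j,k)$. Finally, a subspace is a sum of lines. The number of steps is polynomial in the bit size of a basis.

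Let $w_1, \dots, w_r$ be the standard basis of $W$, and let $w_0=w_1+\dots+w_r$. We use the $w_a \otimes w_b$ as the standard basis of $T$. Let $K \subset T$ be the space of symmetric tensors annihilated by the given quadratic forms, so that $\Span(x) \in Z(\kk)$ if and only if $x \otimes x \in K$. We may assume that $K \ne 0$, as otherwise $Z$ is empty and can be defined by $x_1^2=x_2^2=0$ in $\mathbb{P}^1$ instead.

Introduce constant indices for $K$ and for $w_a \otimes W$, $0 \le a \le r$. Then add indices for lines $L_0, \dots, L_r, L$ and for an $r$-dimensional subspace $M$, with the incidences
\[
L_a \subset w_a \otimes W, \quad L_a \subset M \quad (0 \le a \le r), \qquad L \subset M, \quad L \subset K.
\]
In a normalized realization, $L_a=\Span(w_a \otimes x_a)$ and $M=L_1 \oplus \dots \oplus L_r$. The inclusion $L_0 \subset M$ shows that all the $x_a$ span the same line $z=\Span(x)$. So $M=W \otimes z$. The symmetric tensors in $M$ are the multiples of $x \otimes x$. Hence $L=z \otimes z$ and $z \in Z(\kk)$. Conversely, these formulas define a normalized realization for every $z \in Z(\kk)$.
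\end{proof}

Now let $\kk=\br$. Given weights $\omega_i>0$, put
\[
\omega(T')=\sum\nolimits_{i \in I} \omega_i \dim (A_i \cap T') \qquad \text{for a subspace } T' \subset T.
\]
A realization is \emph{semistable} if
\begin{equation}\label{eq:stab}
\omega(T') \le N^{-1}\omega(T) \dim T'
\end{equation}
for all $T'$, and is \emph{stable} if the inequality is strict for $T' \ne 0,T$.

Put $\delta=(3N^2)^{-1}$. Let $m$ be the sum of the $d_i$ over the indices other than the $o_k$, and fix a positive integer $R \ge m/\delta$. For each $k$, add $R-1$ new indices $i$ with $d_i=1$ and $i \preceq o_k$. This does not change the realizations, except that each line of the frame is now counted $R$ times. We say that the resulting system has a \emph{heavy frame}.

\begin{lemma}\label{l:frame}
Suppose that $\cS$ has a heavy frame and that $\max \omega_i \le (1+\delta)\min \omega_i$. Then every regular realization is stable, and every semistable realization is regular.
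\end{lemma}

\begin{proof}
Scale the weights so that $\min \omega_i=1$, and note that $(1+\delta)^2<1+N^{-2}$. We have
\[
R(N+1) \le \omega(T) \le (1+\delta)^2R(N+1).
\]
In a regular realization, a subspace $T'$ of dimension $k$, $0<k<N$, contains at most $k$ lines of the frame. So
\[
\omega(T') \le (1+\delta)(kR+m) \le (1+\delta)^2kR < kR(N+1)/N \le k\,\omega(T)/N.
\]
In a realization which is not regular, some hyperplane $T'$ contains $N$ lines of the frame. Then
\[
\omega(T') \ge RN > (1+\delta)^2R(N^2-1)/N \ge (N-1)\,\omega(T)/N. \qedhere
\]
\end{proof}

\section{Proof of Theorems~\ref{t:poly} and~\ref{t:type}}
\label{s:pf}

The plan is as follows. In Section~\ref{ss:alg} we attach to an incidence system a graded vector space on which the Jacobi identity expresses the incidences. This space has auxiliary summands which carry no moduli. In Section~\ref{ss:pre} we use their dimensions to control the pre-Einstein derivation. In Section~\ref{ss:nil} we show that the nilsoliton equation then reduces to the stability condition \eqref{eq:stab}, with almost equal weights. Theorem~\ref{t:type} is deduced in Section~\ref{ss:rk1}. For Theorem~\ref{t:poly} (Section~\ref{ss:max}) we make the construction equivariant under a finite group and pass to the solvable extension of maximal rank.

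\subsection{The Lie algebras}
\label{ss:alg}

Let $\cS$ be an incidence system. Let $\fx$ be the vector space with the basis $\cX=\{b_i,c_i : i \in I\}$, and choose a positive integer $n_x$ for each $x \in \cX$. Define $V=\fx \oplus U \oplus Y$, where
\[
U=T \oplus \bigoplus_{i \in I} P_i \oplus \bigoplus_{j \in I} Q_j \oplus \bigoplus_{i \not\preceq j} G_{ij},
\qquad Y=\bigoplus_{x \in \cX}(Y_x^- \oplus Y_x^+),
\]
and
\[
\dim T=N, \quad \dim P_i=\dim G_{ij}=d_i, \quad \dim Q_j=N-d_j, \quad Y_x^\pm=\kk^{n_x}.
\]
These summands and the lines spanned by the $x \in \cX$ are the \emph{blocks} of $V$. A \emph{block map} is an invertible linear map which preserves every block.

Let $\ft_0$ be the space of operators which act on the blocks by the scalars
\begin{equation}\label{eq:torus}
\begin{array}{c|c|c|c|c|c|c}
x & T & P_i & Q_j & G_{ij} & Y_x^- & Y_x^+\\ \hline
\eta_x & t & t-\eta_{b_i} & t+\eta_{c_j} & t-\eta_{b_i}+\eta_{c_j} & \xi_x & \xi_x+\eta_x
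\end{array}
\end{equation}
with arbitrary $t,\eta_x,\xi_x$. Let $\ft \supset \ft_0$ be defined in the same way, but with each $\xi_x$ an arbitrary diagonal $n_x \times n_x$ matrix.

A Lie bracket on $V$ is \emph{admissible} if $\ft_0$ consists of its derivations. By \eqref{eq:torus}, $\fx$ is then an abelian subalgebra and $U \oplus Y$ is an abelian ideal. The operators $E_x=(\ad x)_{|U \oplus Y}$ can have only the following components:
\[
\begin{aligned}
E_{b_i}&: \quad p_i: P_i \to T, \quad h_{ij}: G_{ij} \to Q_j, \quad y_{b_i}: Y^-_{b_i} \to Y^+_{b_i},\\
E_{c_j}&: \quad q_j: T \to Q_j, \quad g_{ij}: P_i \to G_{ij}, \quad y_{c_j}: Y^-_{c_j} \to Y^+_{c_j}.
\end{aligned}
\]
The Jacobi identity says that the $E_x$ commute. This is equivalent to
\begin{equation}\label{eq:jacobi}
q_jp_i=0 \quad (i \preceq j), \qquad\qquad q_jp_i=h_{ij}g_{ij} \quad (i \not\preceq j).
\end{equation}
An admissible bracket is nilpotent of step at most three.

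We call an admissible bracket \emph{nondegenerate} if the $g_{ij}$ and the $y_x$ are invertible, the $q_j$ are surjective, and each $p_i$ is an isomorphism onto a subspace $A_i \subset T$. As $i \preceq i$, we then have $A_i=\Ker q_i$, so by \eqref{eq:jacobi} the $A_i$ form a realization of $\cS$. If this realization is regular, we call the bracket \emph{regular}. A regular bracket has step exactly three, since $q_{o_1}p_{o_2} \ne 0$.

\begin{lemma}\label{l:alg}
\begin{enumerate}[\rm 1.]
  \item Every realization comes from a nondegenerate bracket. Two nondegenerate brackets are related by a block map if and only if their realizations are related by an element of $\GL(T)$. The block map can then be chosen to fix $\fx$ pointwise.
  \item The block maps which fix $\fx$ pointwise and preserve a regular bracket are those which are scalar on $U$ and commute with the $y_x$.
  \item If $\mu$ is a real regular bracket with $\ft \subset \Der(\mu)$, then every derivation commuting with $\ft$ belongs to $\ft$.
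\end{enumerate}
\end{lemma}

\begin{proof}
1. Using $p_i$, $g_{ij}$, $q_j$ and $y_x$, identify $P_i$ and $G_{ij}$ with $A_i$, $Q_j$ with $T/A_j$, and $Y_x^+$ with $Y_x^-$. By \eqref{eq:jacobi}, $h_{ij}$ becomes the natural map $A_i \to T/A_j$. So the bracket takes a canonical form which depends only on the realization, and this form satisfies \eqref{eq:jacobi} for every realization. Conversely, a block map moves the $A_i$ by its restriction to $T$.

2. Such a map preserves the lines of the frame, hence is a scalar on $T$. As it commutes with $p_i$, $q_j$ and $g_{ij}$, it is the same scalar on $U$. The converse is clear.

3. The derivation preserves the weight spaces of $\ft$. Subtracting an element of $\ft$, we may assume that it vanishes on $\fx$ and on every $Y_x^-$. Then it commutes with the $E_x$. So it vanishes on $Y$ and, as in 2, is a scalar on $U$.
\end{proof}

\subsection{The pre-Einstein derivation}
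\label{ss:pre}

From now on the ground field is $\br$, unless stated otherwise. In accordance with \eqref{eq:pre}, define $D$ as the unique element of $\ft_0$ such that
\begin{equation}\label{eq:D}
\Tr(DH)=\Tr H \quad \text{for all } H \in \ft_0.
\end{equation}
Its eigenvalues are rational. Let $\la=(\la_x)_{x \in \cX}$ be its eigenvalues on $\fx$. Put $\theta=(D-\id)_{|U}$, and let $\theta(B)$ be the eigenvalue of $\theta$ on a block $B \subset U$.

Let $\Pi_{b_i}$ be minus the projection of $U$ onto $P_i \oplus \bigoplus_j G_{ij}$, and let $\Pi_{c_j}$ be the projection of $U$ onto $Q_j \oplus \bigoplus_i G_{ij}$. Then $\theta=\tau\id_U+\sum_x \la_x\Pi_x$, where $\tau=\theta(T)$. Varying the parameters $\xi_x$, $t$ and $\eta_x$ in \eqref{eq:D}, we get respectively
\begin{gather}
D_{|Y_x^\pm}=(1 \pm \tfrac12\la_x)\id, \label{eq:DY}\\
\Tr\theta=0, \quad \text{that is,} \quad \tau=-(\dim U)^{-1}\sum\nolimits_x \la_x \Tr \Pi_x, \label{eq:tau}\\
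(\tfrac12 n_x+1)\la_x+\Tr(\theta\,\Pi_x)=1. \label{eq:lambda}
\end{gather}
By \eqref{eq:tau}, $\theta$ is a linear function of $\la$, and this function does not depend on the $n_x$. The same is true of
\begin{equation}\label{eq:weights}
u_i=-\theta(P_i)-\sum\nolimits_{j:\, i \not\preceq j}\theta(G_{ij}), \qquad v_i=\theta(Q_i), \qquad \omega_i=u_i+v_i.
\end{equation}
Let $\cC \subset \br^{\cX}$ be the open cone defined by the inequalities
\begin{equation}\label{eq:cone}
\la_x>0, \quad \theta(G_{ij})>0, \quad u_i>0, \quad v_i>0, \quad \max \omega_i<(1+\delta)\min \omega_i.
\end{equation}

We say that $D$ is \emph{generic} if its eigenspaces are the blocks, and every relation $a+a'=a''$ between its eigenvalues is an identity between the corresponding entries of \eqref{eq:torus}. In this case, a Lie bracket is admissible as soon as $D$ is its derivation.

\begin{lemma}\label{l:pre}
\begin{enumerate}[\rm 1.]
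  \item The cone $\cC$ contains a point at which all the $\la_{b_i}$ are equal and all the $\la_{c_j}$ are equal.
  \item Let $\la^0 \in \cC$ and $n_x=\lceil 2s/\la^0_x \rceil$. Then $s\la=\la^0+O(s^{-1})$ as $s \to \infty$. In particular, $\la \in \cC$ and $D>0$ for large $s$.
  \item If $\la^0$ lies outside a certain finite union of hyperplanes, then $D$ is generic for large $s$.
  \item Integers $n_x$ for which $\la \in \cC$ and $D$ is positive and generic can be found in time polynomial in $N$ and $|I|$. They are bounded by a polynomial in $N$ and $|I|$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Put $\beta=N+\sum_i d_i$ and $\gamma=N+\sum_j(N-d_j)$, and first take $\la_{b_i}=\beta$, $\la_{c_j}=\gamma$. The value $\tau=\beta-\gamma$ gives $\theta(P_i)=-\gamma$, $\theta(Q_j)=\beta$ and $\theta(G_{ij})=0$. It satisfies \eqref{eq:tau}, as $\Tr\theta=\beta\gamma-\gamma\beta=0$. So $u_i=\gamma$ and $v_i=\beta$ for all $i$.

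Now increase all the $\la_{c_j}$ by $\varepsilon>0$. Every $\theta(G_{ij})$ becomes $\varepsilon\beta/\dim U>0$. The other inequalities in \eqref{eq:cone} persist if $\varepsilon$ is small.

2. By \eqref{eq:lambda}, the vector $s\la$ solves a linear system whose right-hand sides are all equal to $1$ and whose matrix is $\mathrm{diag}(1/\la^0_x)+O(s^{-1})$.

3. By \eqref{eq:DY} and \eqref{eq:tau}, the eigenvalues of $D$ are affine functions of $\la$, with the constant term $0$ on $\fx$ and $1$ on $U \oplus Y$. For small $\la$, a relation $a=a'$ or $a+a'=a''$ can hold only if the constant terms cancel. It is then a homogeneous linear equation in $\la$. By 2, it suffices to show that this equation is nontrivial unless the relation is an identity in \eqref{eq:torus}.

This is clear if no block of $Y$ is involved. If two blocks of $Y$ are involved, the equation is $\pm\frac12\la_x=\pm\frac12\la_{x'}$ or $\la_{x''} \pm \frac12\la_x=\pm\frac12\la_{x'}$. The first is trivial only if the two blocks coincide. The second is trivial only for the relation corresponding to $[x,Y_x^-] \subset Y_x^+$. In the remaining case, one block of $Y$ and one block of $U$ are involved. The equation then expresses $\tau$ in terms of at most four of the $\la_x$. It is nontrivial, because all the $2|I|>4$ coefficients $\Tr\Pi_x$ in \eqref{eq:tau} are nonzero.

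4. In this paragraph, ``polynomial'' refers to $N$ and $|I|$. The cone $\cC$ and the hyperplanes in 3 are given by polynomially many linear forms with polynomially bounded integer coefficients. The proof of 1 gives a cube in $\cC$ whose center has polynomially bounded coordinates and whose side is an inverse polynomial. Take a rational grid in this cube, with a polynomially bounded common denominator, such that each edge has more points than there are hyperplanes. Choose the coordinates of $\la^0$ in the grid one at a time, avoiding at each step the hyperplanes whose last variable is the current one. Then every form has at least an inverse polynomial absolute value at $\la^0$. The constant in the estimate of 2 is polynomially bounded, so a polynomially bounded $s$ suffices.
\end{proof}

\subsection{The nilsoliton inner product}
\label{ss:nil}

We assume that $\la \in \cC$, and we use the weights $\omega_i$ given by \eqref{eq:weights}.

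\begin{proposition}\label{p:nil}
\begin{enumerate}[\rm 1.]
  \item Suppose that an admissible bracket has $\ric=-\id+D$ for an inner product in which the blocks are orthogonal. Then it is nondegenerate, and its realization is semistable.
  \item Let $\mu$ be a nondegenerate bracket with $y_x=\id$ for all $x$, whose realization is stable. Then $\ric=-\id+D$ for an inner product in which $\ft$ consists of symmetric operators. This inner product can be chosen to depend continuously on $\mu$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that the blocks are orthogonal. Rescaling the vectors $x \in \cX$, we may assume them to be unit. By \eqref{eq:ric}, the Ricci operator preserves the blocks, and
\[
\ric_{|U \oplus Y}=\tfrac12\sum\nolimits_x[E_x,E_x^t].
\]
So the restriction of the equation $\ric=-\id+D$ to $U \oplus Y$ is equivalent to
\begin{equation}\label{eq:moment}
\sum\nolimits_x[E_x,E_x^t]_{|U}=2\theta, \qquad\qquad y_xy_x^t=\la_x\id \quad (x \in \cX).
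\end{equation}
These equations imply the equation on $\fx$. Indeed, under \eqref{eq:moment} the operator $\ric+\id-D$ vanishes on $U \oplus Y$ and is diagonal on $\fx$. By \eqref{eq:D} and the identity $\Tr(\ric H)=0$, it is orthogonal to every $H \in \ft_0$. As the $\eta_x$ in \eqref{eq:torus} are arbitrary, it is zero.

By a \emph{submodule} we mean a subspace $U' \subset U$ which is invariant under the $E_x$ and is the sum of its intersections with the blocks. We write $\Theta(U')=\Tr\theta_{|U'}$.

For a nondegenerate bracket and a subspace $T' \subset T$, it follows from \eqref{eq:jacobi} that
\[
U(T')=T' \oplus \bigoplus\nolimits_i p_i^{-1}T' \oplus \bigoplus\nolimits_j q_jT' \oplus \bigoplus\nolimits_{i \not\preceq j} g_{ij}p_i^{-1}T'
\]
is a submodule. We have $\dim p_i^{-1}T'=\dim(A_i \cap T')$ and $\dim q_jT'=\dim T'-\dim(A_j \cap T')$. Hence $\Theta(U(T'))=(\tau+\sum_j v_j)\dim T'-\omega(T')$. For $T'=T$ this is $\Tr\theta=0$. Therefore
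\begin{equation}\label{eq:slope}
\Theta(U(T'))=N^{-1}\omega(T)\dim T'-\omega(T').
\end{equation}

1. Let $\pi$ be the orthogonal projection of $U$ onto a submodule $U'$. By \eqref{eq:moment},
\begin{equation}\label{eq:sub}
2\Theta(U')=\sum\nolimits_x(\|\pi E_x\|^2-\|E_x\pi\|^2)=\sum\nolimits_x\|\pi E_x(\id-\pi)\|^2 \ge 0,
\end{equation}
where the operators are restricted to $U$.

The $y_x$ are invertible by \eqref{eq:moment}. On the block $G_{ij}$, equation \eqref{eq:moment} reads $g_{ij}g_{ij}^t-h_{ij}^th_{ij}=2\theta(G_{ij})\id$. As $\theta(G_{ij})>0$, the map $g_{ij}$ is surjective, hence invertible.

On the block $Q_j$, the equation reads $q_jq_j^t+\sum_i h_{ij}h_{ij}^t=2v_j\id$. So $Q_j$ is spanned by the images of $q_j$ and of the $h_{ij}$. By \eqref{eq:jacobi}, $\im h_{ij} \subset \im q_j$. Hence $q_j$ is surjective.

Again by \eqref{eq:jacobi}, $\Ker p_i \oplus \bigoplus_j g_{ij}\Ker p_i$ is a submodule. The value of $\Theta$ on it is $-u_i\dim\Ker p_i$, so $p_i$ is injective by \eqref{eq:sub}. Thus the bracket is nondegenerate. Semistability follows from \eqref{eq:slope} and \eqref{eq:sub}.

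2. We first show that
\begin{equation}\label{eq:strict}
\Theta(U')>0 \quad \text{for every submodule } U' \ne 0,U.
\end{equation}
Let $T',P_i',Q_j',G_{ij}'$ be the components of $U'$. Then $P_i' \subset p_i^{-1}T'$, $G_{ij}' \supset g_{ij}P_i'$ and $Q_j' \supset q_jT'$. Since $\theta(G_{ij})$, $u_i$ and $v_j$ are positive,
\[
\Theta(U') \ge \tau\dim T'-\sum\nolimits_i u_i\dim P_i'+\sum\nolimits_j v_j\dim Q_j' \ge \Theta(U(T')),
\]
and both inequalities are equalities only if $U'=U(T')$. By \eqref{eq:slope} and stability, $\Theta(U(T'))>0$ unless $T'=0$ or $T'=T$. As $U(0)=0$ and $U(T)=U$, this proves \eqref{eq:strict}.

Let $\mathcal{H}$ be the space of inner products $\kappa$ on $U$ for which the blocks are orthogonal, taken up to a common scalar. It is a Hadamard manifold. Fix bases in the blocks and define
\[
F(\kappa)=\sum\nolimits_x\|(E_x)_{|U}\|_\kappa^2-2\sum\nolimits_{B \subset U}\theta(B)\ln\det\kappa_{|B}.
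\]
As $\Tr\theta=0$, this is a function on $\mathcal{H}$.

A nonconstant geodesic of $\mathcal{H}$ has the form $\kappa_t=\kappa(e^{tS}\cdot,\cdot)$, where $S$ is $\kappa$-symmetric, preserves the blocks and is not a scalar. In a $\kappa$-orthonormal eigenbasis of $S$, with eigenvalues $a_k$, we have
\begin{equation}\label{eq:F}
F(\kappa_t)=\sum\nolimits_{x,k,l}(E_x)_{kl}^2\,e^{t(a_k-a_l)}-2t\Tr(\theta S)+\mathrm{const}.
\end{equation}
So $F$ is geodesically convex. We claim that $F(\kappa_t) \to \infty$ as $t \to \infty$. This is clear if $(E_x)_{kl} \ne 0$ for some $x$ and some $k,l$ with $a_k>a_l$. Otherwise, for every $a \in \br$, the sum $U_{\le a}$ of the eigenspaces of $S$ with eigenvalues at most $a$ is a submodule. Then
\[
-\Tr(\theta S)=\int_{\br}\Theta(U_{\le a})\,da>0
\]
by \eqref{eq:strict}, and the claim follows again.

A noncompact closed convex subset of $\mathcal{H}$ contains a ray, so the sublevel sets of $F$ are compact. The function \eqref{eq:F} tends to infinity in both directions, so it is not affine and hence is strictly convex. Therefore $F$ has a unique minimum point. Since $F$ is convex and depends continuously on $\mu$, so does this point. Differentiating \eqref{eq:F} at the minimum, we get the first equation of \eqref{eq:moment}.

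To complete the inner product, normalize $\kappa$ by $\det\kappa=1$ and make $\cX$ orthonormal. Take the standard inner product on $Y_x^-$, and $\la_x$ times the standard one on $Y_x^+$. Then the second equation of \eqref{eq:moment} holds as well.
\end{proof}

\subsection{Rank one: proof of Theorem~\ref{t:type}}
\label{ss:rk1}

Take the system of Lemma~\ref{l:encode} and make its frame heavy. Choose the $n_x$ as in assertion~4 of Lemma~\ref{l:pre}, and let $\vartheta$ be the eigenvalue type of $D$. The eigenvalues are found by solving the linear system \eqref{eq:D}, so (d) holds.

(a) For $z \in Z(\br)$, let $\n_z=(V,\mu_z)$ be given by a regular bracket with $y_x=\id$ and with the realization $\{A_i(z)\}$. This realization is stable by Lemma~\ref{l:frame}. By Proposition~\ref{p:nil}, $\n_z$ is an Einstein nilradical of type $\vartheta$. Locally, $\mu_z$ can be chosen to depend continuously on $z$, so we get a continuous map $Z(\br) \to \cM(\vartheta)$.

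Suppose that $z$ and $z'$ have the same image. By Theorem~\ref{t:known}, there is an isometric isomorphism $\n_z \to \n_{z'}$. It commutes with $D=\ric+\id$, so it is a block map, as $D$ is generic. Then $z=z'$ by Lemma~\ref{l:alg}.

Now take any Einstein nilradical of type $\vartheta$. We can identify it with $V$ in such a way that its Einstein derivation is $cD$, with $c>0$. By \eqref{eq:pre}, $\Tr(cD)^2=\Tr(cD)$, and by \eqref{eq:D}, $\Tr D^2=\Tr D$. So $c=1$. As $D$ is generic and symmetric, the bracket is admissible and the blocks are orthogonal. By Proposition~\ref{p:nil} and Lemma~\ref{l:frame}, the bracket is regular. By Lemmas~\ref{l:encode} and~\ref{l:alg}, it is isomorphic to some $\mu_z$.

The map $Z(\br) \to \cM(\vartheta)$ is thus a continuous bijection between compact Hausdorff spaces, hence a homeomorphism.

(b) A graded deformation of $\mu_z$ over $\kk$ is admissible, as $D$ is generic. It is regular, because over a local ring this condition can be checked on the residue field. So it defines a point of $Z(\kk)$ which reduces to $z$. By assertion~1 of Lemma~\ref{l:alg}, every such point arises in this way, and two deformations with the same point are related by a block map which fixes $\fx$ pointwise. The reduction of that map is an automorphism of $\mu_z$. By assertion~2 of Lemma~\ref{l:alg}, this automorphism lifts to an automorphism of either deformation. Hence the block map can be chosen to reduce to the identity.

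(c) By Malcev's theorem \cite{Mal}, a lattice exists if and only if $\n_z$ has a rational form. If $z \in Z(\bq)$, such a form is given by Lemmas~\ref{l:encode} and~\ref{l:alg} with $\kk=\bq$.

Conversely, fix a rational form of $\n_z$. The equations $\Tr(\phi\psi)=\Tr\psi$, $\psi \in \Der(\n_z)$, form a rational linear system for $\phi \in \Der(\n_z)$. It has the real solution $D$, and therefore a rational solution $\phi$. The difference $\phi-D$ lies in the kernel $\mathfrak{i}$ of the trace form of $\Der(\n_z)$. As $\Der(\n_z)$ is algebraic, $\mathfrak{i}$ is the Lie algebra of the unipotent radical of the automorphism group.

Since $\ad D$ is semisimple on $\mathfrak{i}$, induction along the lower central series of $\mathfrak{i}$ shows that $\phi$ is conjugate under $\exp\mathfrak{i}$ to $D+\nu$, with $\nu \in \mathfrak{i}$ and $[D,\nu]=0$. So the semisimple part of $\phi$, which is rational, is conjugate to $D$ by an automorphism. Moving the rational form by this automorphism, we may assume that $D$ is rational. Its eigenvalues are rational, so its eigenspaces, the blocks, are rational subspaces. Then so are the subspaces $A_i=T \cap [b_i,V]$. Normalizing this realization over $\bq$, we obtain $z \in Z(\bq)$. \qed

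\subsection{Maximal rank: proof of Theorem~\ref{t:poly}}
\label{ss:max}

In view of Section~\ref{ss:es}, it suffices to prove the second assertion of the theorem. Let $\Delta$ be a finite simplicial complex with vertices $1, \dots, r$. We may assume that $r \ge 2$, as the case of one point follows from that of two points. After a barycentric subdivision, we may also assume that any set of pairwise adjacent vertices spans a simplex.

Let $Z \subset \mathbb{P}^{r-1}$ be defined by the equations $x_ax_b=0$ for all non-adjacent $a \ne b$. The group $\Gamma=\{\pm1\}^r$ acts on $Z$ by changing the signs of the coordinates. The map $x \mapsto (x_1^2, \dots, x_r^2)/\sum_a x_a^2$ induces a homeomorphism
\[
Z(\br)/\Gamma \to |\Delta|.
\]
We will realize $Z(\br)/\Gamma$ as an open and closed subset of some $\cM^n$.

\underline{Step 1. An equivariant system.} Let $\sigma \in \Gamma$ act on $T=W \otimes W$ as $\sigma \otimes \sigma$. Let $\cS_0$, with the index set $I_0$, be a system for $Z$ given by Lemma~\ref{l:encode}. We choose it to have a constant index $o_k^\sigma$ for each of the lines $\sigma A_{o_k}$, and then make its frame heavy.

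Define a system $\cS$ with the index set $I=\Gamma \times I_0$ as follows. Each subset $\{\rho\} \times I_0$ is a copy of $\cS_0$, and the frame of $\cS$ is that of the copy $\rho=1$. For all $\rho,\sigma \in \Gamma$ and all $k$, we add the relations
\[
(\rho\sigma,o_k) \preceq (\rho,o_k^\sigma), \qquad (\rho,i_0) \preceq (\sigma,i_0).
\]
They express equalities, since the dimensions on the two sides agree.

In a normalized realization of $\cS$, the first copy is $\{A_i(z)\}$ for some $z \in Z(\br)$. By the first set of relations, the frame of the copy $\rho$ is the image of the standard frame under $\rho$. So this copy is $\{\rho A_i(z_\rho)\}$ for some $z_\rho \in Z(\br)$. The second set of relations gives $z_\rho=\rho z$. Thus
\begin{equation}\label{eq:equiv}
A_{(\rho,i)}(z)=\rho A_i(\rho z).
\end{equation}
Conversely, \eqref{eq:equiv} defines a normalized realization for every $z \in Z(\br)$. The group $\Gamma$ acts on $\cS$ by $\sigma(\rho,i)=(\sigma\rho,i)$, and
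\begin{equation}\label{eq:equiv2}
A_{\sigma j}(\sigma z)=\sigma A_j(z) \quad \text{for all } j \in I.
\end{equation}

\underline{Step 2. The solvmanifolds.} The group $\Gamma$ permutes $\cX$. By assertion~1 of Lemma~\ref{l:pre}, the open cone $\cC$ contains a $\Gamma$-invariant point $\la^0$ which takes different values on different orbits. Define the $n_x$ as in assertion~2 of that lemma, with $s$ large. Then $\la \in \cC$, the $n_x$ are constant on the orbits, and
\begin{equation}\label{eq:nx}
n_x>2|I|, \qquad |n_x-n_{x'}|>|I|+1 \quad \text{if } x' \notin \Gamma x.
\end{equation}
Here $D$ is not generic, and we do not need it to be.

Apply Lemma~\ref{l:frame} to each copy of $\cS_0$ and add up the inequalities. This shows that the realizations \eqref{eq:equiv} are stable. Let $\mu_z$ be a corresponding regular bracket with $y_x=\id$, so that $\ft \subset \Der(\mu_z)$. With the inner product of Proposition~\ref{p:nil}, $(\mu_z,\ft)$ is an Einstein pair. We obtain a continuous map
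\[
\Psi: Z(\br) \to \cM^n, \qquad n=\dim V+\dim\ft.
\]

\underline{Step 3. The fibers of $\Psi$ are the orbits of $\Gamma$.} By \eqref{eq:equiv2} and Lemma~\ref{l:alg}, permuting the indices by $\sigma$ gives an isomorphism from $\mu_z$ to $\mu_{\sigma z}$ which normalizes $\ft$. So $\Psi(z)=\Psi(\sigma z)$ by Theorem~\ref{t:known}.

Conversely, let $\Psi(z)=\Psi(z')$. By Theorem~\ref{t:known}, there is an isomorphism $f$ from $\mu_z$ to $\mu_{z'}$ which normalizes $\ft$. It permutes the weights of $\ft$ and preserves the linear relations between them.

For a weight $\alpha$, count the weights $\alpha'$ such that $\alpha+\alpha'$ is a weight. For the weights of $U \oplus Y$ this number is at most $2|I|$. For $\alpha=\eta_x$ it lies between $n_x$ and $n_x+|I|+1$. By \eqref{eq:nx}, $f$ therefore maps each line $\br x$ to a line $\br x'$ with $x' \in \Gamma x$. In particular, it permutes the weights $\eta_{b_i}$, and also the weights $\eta_{c_j}$.

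The weight $t$ is the only weight $\alpha$ such that both $\alpha-\eta_{b_i}$ and $\alpha+\eta_{c_j}$ are weights for some $i,j$. Hence $f(T)=T$. As $A_j=T \cap [b_j,V]$, for every $i \in I_0$ there is $\rho_i \in \Gamma$ such that
\[
fA_i(z)=\rho_iA_i(\rho_iz').
\]
The coordinate lines of $T$ are $\Gamma$-invariant, so taking $i=o_1, \dots, o_N$ we see that $f_{|T}$ is diagonal. Taking $i=o_0$, we find that $f_{|T}$ is a multiple of $\rho=\rho_{o_0}$. Finally, $i=i_0$ gives $W \otimes \rho z=W \otimes z'$. So $z'=\rho z$.

It follows that the image of $\Psi$ is compact and is homeomorphic to $Z(\br)/\Gamma$.

\underline{Step 4. The image of $\Psi$ is open.} Consider a sequence in $\cM^n$ converging to $\Psi(z)$, and fix the nilsoliton inner product of $\mu_z$ on $V$. All but finitely many terms are represented by Einstein pairs $(\mu_k,\fa_k)$ on $V$ which converge to $(\mu_z,\ft)$.

Choose $H \in \ft$ which separates the weights and whose eigenvalues satisfy no relations $a+a'=a''$ other than those satisfied by the weights. Choose $H_k \in \fa_k$ converging to $H$. For large $k$, the eigenvalues of $H_k$ form clusters around those of $H$, and the spectral projections of the clusters converge to the spectral projections of $H$. After conjugating by orthogonal maps which tend to the identity, we may assume that these projections coincide.

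As $\fa_k$ commutes with $H_k$, it preserves the weight spaces $V_\alpha$ of $\ft$. So it commutes with $\ft$. Next, $H_k$ is a derivation of $\mu_k$ whose eigenvalues on $V_\alpha$ are close to $\alpha(H)$. By the choice of $H$, for large $k$ we get $\mu_k(V_\alpha,V_{\alpha'}) \subset V_{\alpha+\alpha'}$, where the right-hand side is zero if $\alpha+\alpha'$ is not a weight. Thus $\ft \subset \Der(\mu_k)$.

In particular, $\mu_k$ is admissible, with diagonal $y_x$. Being close to $\mu_z$, it is regular. By assertion~3 of Lemma~\ref{l:alg}, $\fa_k \subset \ft$, and so $\fa_k=\ft$ by dimension. By Step~1 and assertion~1 of Lemma~\ref{l:alg}, a block map takes $\mu_k$ to $\mu_{z_k}$ for some $z_k \in Z(\br)$. This map can be chosen diagonal on $Y$, and then it commutes with $\ft$. So $\fa_k \ltimes (V,\mu_k)$ is isomorphic to $\ft \ltimes (V,\mu_{z_k})$. By Theorem~\ref{t:known}, the pair $(\mu_k,\fa_k)$ represents the point $\Psi(z_k)$. \qed

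\section{Eigenvalue types and the two-step case}
\label{s:cons}

\begin{proof}[Proof of the Corollary]
Given integers $a_1, \dots, a_k$, consider the equations
\[
x_1^2=\dots=x_k^2=x_0^2, \qquad x_0(a_1x_1+\dots+a_kx_k)=0.
\]
They have a nonzero real solution if and only if $\sum \pm a_i=0$ for some choice of signs. This is the partition problem, which is NP-complete \cite{Kar}. By assertions (a) and (d) of Theorem~\ref{t:type}, it reduces in polynomial time to the question whether $\cM(\vartheta)$ is nonempty.
\end{proof}

The Corollary concerns eigenvalue types. We do not claim that it is hard to decide whether one given Lie algebra is an Einstein nilradical.

\begin{remark}
Already simple schemes $Z$ give examples of some interest.
\begin{itemize}
  \item Let $Z \subset \mathbb{P}^1$ be given by $x_1^{k+1}=0$, $k \ge 1$, and re-embed it as an intersection of quadrics. Then $\cM(\vartheta)$ is a single point. Its nilradical has a graded deformation over $\br[t]/(t^{k+1})$ which is nontrivial to the first order and does not extend to $\br[t]/(t^{k+2})$. So the first obstruction can occur at an arbitrarily high order.
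  \item Let $Z$ be the conic $x_1^2+x_2^2=3x_3^2$. Then $\cM(\vartheta)$ is a circle, and none of the corresponding nilpotent groups admits a lattice.
\end{itemize}
More generally, an algorithm deciding which eigenvalue types occur for nilpotent groups with a lattice would decide whether a projective variety over $\bq$ has a rational point.
\end{remark}

\begin{remark}
The construction needs the third step. By \eqref{eq:ric}, the Ricci operator of a two-step nilpotent Lie algebra preserves the center, is nonnegative on it, and is negative definite on its orthogonal complement. So the center of a two-step nilsoliton is the sum $V_+$ of the eigenspaces of $D$ with eigenvalues at least $1$. If $V_-$ is the sum of the other eigenspaces, the bracket belongs to the linear space of $D$-invariant elements of $\wedge^2V_-^* \otimes V_+$. The Jacobi identity holds automatically on that space, and there are no equations like \eqref{eq:jacobi} in which $Z$ could be encoded.

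The stability condition, on the other hand, is present already in two steps. For a generic-case pencil with elementary divisors $x+a_iy$, $i=1, \dots, u$, the criterion of \cite[Theorem~1]{Ni1} requires each value to occur fewer than $u/2$ times among the $a_i$. This is the strict form of \eqref{eq:stab} for $u$ lines of equal weight in the plane.
\end{remark}

\end{document}
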